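\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\D{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cS{{\mathcal S}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\cG{{\mathcal G}}
\def\one{\mathbf{1}}
\def\HS{{\rm HS}}
\def\wV{\widetilde{V}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Error distribution for the stochastic heat equation]{Error distribution and optimal approximation for the stochastic heat equation with multiplicative white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
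We find the limit in law of the normalized error of the standard finite difference schemes for the stochastic heat equation with nonlinear multiplicative space-time white noise. We also compute the exact asymptotics, of order $N^{-1/6}$, of the smallest error that can be achieved by any method that observes $N$ linear functionals of the noise, adaptively or not.
\end{abstract}

\section{Introduction}
The numerical approximation of parabolic equations driven by space-time white noise has been an active subject since the work of Gy\"ongy \cite{Gy1,Gy2} on finite differences. Later contributions include those of Davie and Gaines \cite{DG}, Walsh \cite{Wa2}, M\"uller-Gronbach and Ritter \cite{MR}, and Jentzen and Kloeden \cite{JK}.

This paper deals with the stochastic heat equation
\begin{equation}\label{she}
\partial_tu=\partial_x^2u+b(u)+\sigma(u)\dot W,\qquad u(0,\cdot)=u_0,
\end{equation}
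on $\D=[0,T]\times\T$, where $\T=\R/\Z$ and $W$ is a space-time white noise. We assume throughout that \emph{$u_0$ is Lipschitz and that $b$ and $\sigma$ are continuously differentiable with bounded derivatives}. Points of $\D$ are written $p=(t,x)$ and $q=(s,y)$, and integrals are over $\D$ unless otherwise indicated. If $G$ is the heat kernel on $\T$, set equal to zero for $t\le0$, then \eqref{she} means
\[
u(p)=(G_tu_0)(x)+\int G(p-q)\,[b(u(q))dq+\sigma(u(q))W(dq)].
\]

Fix $\theta\in[0,1]$ and $\lambda>0$ satisfying the stability condition $(1-2\theta)\lambda<\frac12$. Let $h=1/n$, $\tau=\lambda h^2$ and $C_{j,i}=[j\tau,(j+1)\tau)\times[ih,(i+1)h)$. The finite difference scheme is given by $U^0_i=u_0(ih)$ and
\begin{equation}\label{scheme}
U^{j+1}_i=U^j_i+\tau\Delta_h\big(\theta U^{j+1}+(1-\theta)U^j\big)_i+\tau b(U^j_i)+h^{-1}\sigma(U^j_i)W(C_{j,i}),
\end{equation}
where $i\in\Z/n\Z$ and $(\Delta_hU)_i=h^{-2}(U_{i+1}-2U_i+U_{i-1})$. The values $\theta=0$, $1$ and $\frac12$ give the explicit, implicit and Crank--Nicolson schemes. For $p\in C_{j,i}$ we put $u^n(p)=U^j_i$ and $\pi_np=(j\tau,ih)$. The normalized error is
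\begin{equation}\label{error}
Y^n=\sqrt n\,(u^n-u).
\end{equation}
It is bounded in every $L^r$ (see \cite{Gy2,Wa2} and Lemma \ref{bound}). The scheme uses about $N=Tn^3/\lambda$ increments of $W$, so its error is $O(N^{-1/6})$. We answer two questions about this error.

The first is to find the limit in law of $Y^n$. For stochastic differential equations this was done by Kurtz and Protter \cite{KP} and Jacod and Protter \cite{JP}, and for Volterra equations by Fukasawa and Ugai \cite{FU} and Nualart and Saikia \cite{NS}. There are recent results for parabolic equations with additive noise \cite{HJWY}, fractional noise \cite{JKW} or multiplicative noise of trace class \cite{HJW}, and for wave equations \cite{CJLS}. We know of no such result for \eqref{she} when $\sigma$ is not constant.

The second question is whether another method can do better than $N^{-1/6}$. Davie and Gaines \cite{DG} showed that for additive noise it can, if one approximates spatial averages or uses other linear functionals of the noise (see also \cite{JK}). They also showed that these improvements are impossible when $\sigma(u)=u$. The lower bounds of \cite{MR} allow nonlinear coefficients, but they concern the error of the whole trajectory and methods that sample the Fourier modes of the noise at discrete times. As far as we know, the barrier of Davie and Gaines has remained open for nonlinear $\sigma$, and the optimal constant was unknown even for $\sigma(u)=u$.

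Our approach comes from \cite{NS}. The scheme has a mild form, with a deterministic term $u^n_0$ and a kernel $G^n$ that are described in Section \ref{prelim}. Setting $\psi_n(p,q)=\sqrt n\,(G^n(p,q)-G(p-q))$, we have $Y^n=A^n+V^n$, where
\begin{align}
A^n(p)&=\sqrt n\,\big(u_0^n(p)-(G_tu_0)(x)\big)+\int\psi_n(p,q)\,[b(u^n(q))dq+\sigma(u^n(q))W(dq)],\label{A}\\
V^n(p)&=\sqrt n\int G(p-q)\,\big[(b(u^n)-b(u))(q)dq+(\sigma(u^n)-\sigma(u))(q)W(dq)\big].\label{Vn}
\end{align}
Nualart and Saikia observed that the Volterra analog of $A^n$ is local. Its coefficient can be frozen, its values at different points become independent, and its product with the driving noise creates a new noise in the equation for the rest of the error. We show that the same happens here. The kernel $\psi_n$ plays the role of their kernel difference, and we also borrow their device of discretizing the linearized equation on a fixed coarse grid.

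We apply the coarse grid before passing to the limit. This gives an expansion of $Y^n$ in $L^r$ as a finite combination of single and double Wiener integrals, with random coefficients that do not depend on $n$. The limit law then follows from the fourth moment theorem, which replaces the theorem of Knight used in \cite{NS}. The same expansion reduces the second question to the approximation of a Gaussian quadratic form, which is a spectral problem. That second-order terms obstruct strong approximation is an idea of Clark and Cameron \cite{CC}, developed in \cite{DG,Di,MG}.

The results are stated in Section \ref{results}, and Section \ref{prelim} collects the basic estimates. The two theorems are proved in Sections \ref{proof1} and \ref{proof2}. The deterministic lemmas on the kernels are in the Appendix.

\section{Main results}\label{results}
Let $\cH=L^2(\D)$ and $W(\varphi)=\int\varphi\,dW$ for $\varphi\in\cH$. Put
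\[
a(q)=(\sigma\sigma')(u(q)),\qquad \Lambda(dq)=b'(u(q))dq+\sigma'(u(q))W(dq),
\]
and let $B$ be a space-time white noise independent of $W$. By Lemma \ref{linear}, the equations
\begin{align}
V(p)&=\int G(p-q)a(q)B(dq)+\int G(p-q)V(q)\Lambda(dq),\label{V}\\
w(p)&=G(p-\cdot)a(\cdot)+\int G(p-q)w(q)\Lambda(dq)\label{w}
\end{align}
have unique solutions. The field $V$ is real valued, and $w$ takes values in $\cH$. In terms of the Malliavin derivative, $w(p)$ is the function $q\mapsto\sigma'(u(q))D_qu(p)$, but we will not need this.

The scheme enters the limit through two constants. Set
\[
\ell(z)=4\lambda\sin^2(z/2),\qquad\beta(z)=\frac1{1+\theta\ell(z)},\qquad\rho(z)=\frac{1-(1-\theta)\ell(z)}{1+\theta\ell(z)}.
\]
Let $k_j(i)=\frac1{2\pi}\int_{-\pi}^\pi\beta(z)\rho(z)^{j-1}e^{\mathrm{i}zi}dz$ for $j\ge1$, and $k_j=0$ for $j\le0$. With $g(t,x)=(4\pi t)^{-1/2}e^{-x^2/4t}\one_{\{t>0\}}$, define for $p,q\in\R^2$
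\[
\psi(p,q)=k_{\lfloor t/\lambda\rfloor-\lfloor s/\lambda\rfloor}(\lfloor x\rfloor-\lfloor y\rfloor)-g(p-q),\qquad\kappa(p)^2=\int_{\R^2}\psi(p,q)^2dq.
\]
The function $\kappa$ is positive, bounded (Lemma \ref{llt}), and periodic with periods $\lambda$ in $t$ and $1$ in $x$. The constants are
\begin{equation}\label{kappa}
\kappa_1=\kappa(0,0),\qquad\kappa_2=\Big(\frac1\lambda\int_0^\lambda\!\int_0^1\kappa(t,x)^2dxdt\Big)^{1/2}.
\end{equation}
They can be computed from Plancherel's identity, which gives, for $0\le t<\lambda$ and $0\le x<1$,
\[
\kappa(t,x)^2=\int_\R\Big[\frac12+\frac1{2+(2\theta-1)\ell}-\frac{2\beta(1-e^{-\lambda z^2})}{1-\rho e^{-\lambda z^2}}\,e^{-tz^2}\,\frac{\sin zx+\sin z(1-x)}z\Big]\frac{dz}{2\pi z^2}.
\]

Stable convergence will mean convergence in law jointly with any $\sigma(W)$-measurable random vector.

\begin{theorem}\label{thm1}
Let $p_1,\dots,p_L$ be distinct points of $(0,T]\times\T$, and let $Z_1,\dots,Z_L$ be independent $N(0,1)$ random variables, independent of $(W,B)$. The following convergences hold jointly and stably as $n\to\infty$:
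\begin{itemize}
\item[(i)] $A^n(\pi_np_l)$ converges to $\kappa_1\sigma(u(p_l))Z_l$, for $l=1,\dots,L$.
\item[(ii)] $V^n$ converges in $C(\D)$ to $\kappa_2V$, where $V$ solves \eqref{V}.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor1}
For $p\in(0,T]\times\T$, the normalized error $Y^n(\pi_np)$ converges stably, and with all its moments, to a random variable which, given $W$, is centered Gaussian with variance
\[
\kappa_1^2\,\sigma(u(p))^2+\kappa_2^2\,\|w(p)\|_\cH^2.
\]
\end{corollary}

We now turn to arbitrary methods. Let $\nu$ be a finite signed measure on $\D$, and write $\langle u,\nu\rangle=\int u\,d\nu$ and $w_\nu=\int w(p)\nu(dp)$. The main examples are point values and spatial averages. For a square integrable random variable $X$, define
\[
e_N(X)=\inf\big\|X-F(W(\varphi_1),\dots,W(\varphi_N))\big\|_{L^2(\Omega)},
\]
where the infimum is over all $\varphi_1,\dots,\varphi_N\in\cH$ and all Borel functions $F$. The adaptive minimal error $e_N^{\rm ad}(X)$ is defined in the same way, except that $\varphi_i$ may be a Borel function of the first $i-1$ observations, taking countably many values in $\cH$. In that case $W(\varphi_i)$ means $W(\varphi)$ on the event $\{\varphi_i=\varphi\}$. Only observations are counted, and not arithmetic operations.

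\begin{theorem}\label{thm2}
Let $c_*=6(3\pi^2)^{-4/3}$, and let $w_\nu^\pm$ be the positive and negative parts of $w_\nu$. Then
\begin{align}
\lim_{N\to\infty}N^{1/3}e_N(\langle u,\nu\rangle)^2&=c_*\Big(\int\big(E[w_\nu(q)^2]\big)^{3/4}dq\Big)^{4/3},\label{non}\\
\lim_{N\to\infty}N^{1/3}e^{\rm ad}_N(\langle u,\nu\rangle)^2&=c_*\,E\Big[\|w_\nu^+\|_{L^{3/2}(\D)}^2+\|w_\nu^-\|_{L^{3/2}(\D)}^2\Big].\label{ad}
\end{align}
\end{theorem}

For constant $\sigma$ both limits vanish, in agreement with \cite{DG,JK}. The next result extends the barrier of Davie and Gaines to nonlinear coefficients and adaptive methods.

\begin{corollary}\label{cor2}
Let $t>0$ and suppose that $P\big((\sigma\sigma')(u(t,x))\ne0\big)>0$. Let $X=u(t,x)$, or $X=\int_\T u(t,y)\phi(y)dy$ with $\phi$ continuous and $\phi(x)\ne0$. Then $N^{1/6}e_N(X)$ and $N^{1/6}e_N^{\rm ad}(X)$ have positive finite limits. In particular, no method has a better order than \eqref{scheme}.
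\end{corollary}

\section{Preliminaries}\label{prelim}
The letters $c$ and $C$ denote positive constants that do not depend on $n$ or on the points of $\D$. Random fields are jointly measurable and adapted to the filtration $(\mathcal F_t)$ generated by $W$ and $B$. For $r\ge2$ we write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $\tn{X}_r=\sup_{p\in\D}\|X(p)\|_r$. A field is called \emph{admissible} if all the norms $\tn{X}_r$ are finite.

It is standard (see \cite{Wa1}) that $u$ is admissible, that $\int_\T G(t,x)^2dx\le Ct^{-1/2}$ for $0<t\le T$, and that
\begin{equation}\label{holder}
\|u(p)-u(q)\|_r+\|G(p-\cdot)-G(q-\cdot)\|_\cH\le C\big(|t-s|^{1/4}+|x-y|^{1/2}\big).
\end{equation}
If $\varphi\in\cH$ and $X$ has values in a separable Hilbert space, the inequalities of Burkholder and Minkowski give
\begin{equation}\label{bdg}
\Big\|\int\varphi X\,dW\Big\|_r^2+\Big\|\int\varphi X\,dq\Big\|_r^2\le C\int\varphi(q)^2\|X(q)\|_r^2dq,
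\end{equation}
and likewise for $B$.

\begin{lemma}\label{linear}
Let $F$ be an admissible field with values in a separable Hilbert space. The equation $X(p)=F(p)+\int G(p-q)X(q)\Lambda(dq)$ has a unique admissible solution $X=\cS F$, and $\tn{\cS F}_r\le C\tn{F}_r$. If $F$ vanishes for $t<s_0$, then so does $\cS F$, and $\cS(\zeta F)=\zeta\,\cS F$ for every $\mathcal F_{s_0}$-measurable $\zeta$ with finite moments.
\end{lemma}

\begin{proof}
By \eqref{bdg}, the map $X\mapsto\int G(\cdot-q)X(q)\Lambda(dq)$ has norm at most $C\gamma^{-1/4}$ for the norm $\sup_pe^{-\gamma t}\|X(p)\|_r$. It is therefore a contraction for large $\gamma$. The last assertions hold for each Picard iterate.
\end{proof}

The recursion \eqref{scheme} is diagonalized by the discrete Fourier transform. It yields
\[
u^n(p)=u_0^n(p)+\int G^n(p,q)\,[b(u^n(q))dq+\sigma(u^n(q))W(dq)],
\]
where, for $p\in C_{j,i}$ and $q\in C_{j',i'}$,
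\[
G^n(p,q)=n\sum_{l\in\Z}k_{j-j'}(i-i'-ln),\qquad u^n_0(p)=\sum_{l\in\Z}k^0_j(l)\,u_0((i-l)h).
\]
Here $k_j^0$ is defined as $k_j$, with $\rho^j$ in place of $\beta\rho^{j-1}$. Since $G$ is the periodization of $g$, scaling gives
\begin{equation}\label{scaling}
\psi_n(p,q)=n^{3/2}\sum_{l\in\Z}\psi\big((n^2t,nx),(n^2s,n(y+l))\big).
\end{equation}
The properties of $\psi_n$ that we need are listed in Lemma \ref{kernel}.

\begin{lemma}\label{bound}
For every $r\ge2$ we have $\sup_n\tn{Y^n}_r<\infty$.
\end{lemma}

\begin{proof}
For each $n$ the quantity $M=\sup_pe^{-\gamma t}\|Y^n(p)\|_r$ is finite. Write $u^n=u+h^{1/2}Y^n$. By \eqref{bdg}, \eqref{initial} and \eqref{k1}, we have $e^{-\gamma t}\|A^n(p)\|_r\le C+Ch^{1/2}M$. As in Lemma \ref{linear}, $e^{-\gamma t}\|V^n(p)\|_r\le C\gamma^{-1/4}M$. The constants do not depend on $\gamma$, so $M\le C+M/2$ when $\gamma$ and $n$ are large.
\end{proof}

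Finally, we introduce a coarse grid. Let $\cR_m$ be the partition of $\D$ into $m^2$ rectangles of size $\frac Tm\times\frac1m$. For $R\in\cR_m$, let $q_R$ be its corner with the smallest coordinates and $t_R$ its final time. Let $G_m(p,R)$ be the average of $G(p-\cdot)$ over $R$ if $t_R\le t$, and zero otherwise. For $q\in R$ we put $G_m(p,q)=G_m(p,R)$ and $X_m(q)=X(q_R)$.

\begin{lemma}\label{coarse}
If $X:\D\to L^r(\Omega)$ is continuous, then
\[
\varepsilon_m(X,r):=\sup_{p\in\D}\Big(\int\big\|G(p-q)X(q)-G_m(p,q)X_m(q)\big\|_r^2dq\Big)^{1/2}\longrightarrow0\quad\text{as }m\to\infty.
\]
\end{lemma}

\begin{proof}
By \eqref{holder}, the functions $G(p-\cdot)$ form a compact subset of $\cH$. The averaging operators are contractions that converge strongly to the identity, so they converge uniformly on this set. The row of rectangles that we have discarded contributes at most $Cm^{-1/4}$. Hence $\sup_p\|G(p-\cdot)-G_m(p,\cdot)\|_\cH\to0$, and we conclude by the uniform continuity of $X$.
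\end{proof}

The lemma applies, for every $r$, to $X=a$ and $X=(b'\sigma)(u)$, because $\sigma\sigma'$ and $b'\sigma$ are continuous and have linear growth.

\section{Proof of Theorem \ref{thm1}}\label{proof1}
The proof is based on the Gaussian field $\xi^n$ and its product with the noise,
\[
\xi^n(p)=\int\psi_n(p,q)W(dq),\qquad B^n(R)=\int_R\xi^n(q)W(dq).
\]
By \eqref{k1}, $\xi^n(p)$ and $B^n(R)$ are bounded in every $L^r$, uniformly in $n$, $p$ and $R$.

\subsection{Modified error}
We first freeze the coefficient in the local term, as in \cite[Section 4.1]{NS}.

\begin{proposition}\label{freeze}
For every $r\ge2$ we have $\tn{A^n-\sigma(u)\xi^n}_r\le Ch^{1/4}$.
\end{proposition}

\begin{proof}
The deterministic term in \eqref{A} is $O(h^{1/2})$ by \eqref{initial}. The drift term is $O(h^{1/2})$ in $L^r$ by the second bound in \eqref{k1}. By Lemma \ref{bound} and \eqref{bdg}, replacing $\sigma(u^n)$ by $\sigma(u)$ also costs $O(h^{1/2})$.

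Let $q_0=((t-h)_+,x)$, and let $I$ be the set of points $q$ with $0\le t-s\le h$ and $|x-y|\le\sqrt h$. Writing $\psi_n$ for $\psi_n(p,\cdot)$, we have
\begin{align*}
\int\psi_n\sigma(u)dW-\sigma(u(p))\xi^n(p)&=\int_{I^c}\psi_n\sigma(u)dW-\sigma(u(p))\int_{I^c}\psi_ndW\\
&\quad+\int_I\psi_n\,[\sigma(u)-\sigma(u(q_0))]dW\\
&\quad+[\sigma(u(q_0))-\sigma(u(p))]\int_I\psi_ndW.
\end{align*}
The integrand of the third term is adapted. The first two terms are $O(h^{1/4})$ in $L^r$ by \eqref{k2} with $\delta=h$. The last two are $O(h^{1/4})$ by \eqref{holder} and \eqref{k1}.
\end{proof}

Define the modified error $\wV^n=\cS F^n$, where $F^n(p)=\int G(p-q)a(q)\xi^n(q)W(dq)$.

\begin{proposition}\label{modified}
For every $r\ge2$ we have $\tn{V^n-\wV^n}_r\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
We write $o(1)$ for a field that tends to zero in all the norms $\tn{\cdot}_r$. We have
\[
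\sqrt n\,(\sigma(u^n)-\sigma(u))-\sigma'(u)Y^n=Y^n\int_0^1[\sigma'(u+vh^{1/2}Y^n)-\sigma'(u)]dv.
\]
This is $o(1)$, because $\sigma'$ is bounded and uniformly continuous on compact sets, while $u$ and $Y^n$ are bounded in every $L^r$. The same holds for $b$. By Proposition \ref{freeze}, $Y^n=\sigma(u)\xi^n+V^n+o(1)$. Substituting into \eqref{Vn} we obtain
\[
V^n=\cS(F^n+J^n+o(1)),\qquad J^n(p)=\int G(p-q)X(q)\xi^n(q)dq,\quad X=(b'\sigma)(u).
\]
By Lemma \ref{linear}, it remains to show that $J^n=o(1)$. For every $m$,
\[
\|J^n(p)\|_r\le C\varepsilon_m(X,2r)+C\sum_{R\in\cR_m}G_m(p,R)\Big\|\int_R\xi^n(q)dq\Big\|_{2r}.
\]
The variable $\int_R\xi^n(q)dq$ is centered Gaussian, with variance $\int(\int_R\psi_n(q,q')dq)^2dq'\le Ch$ by \eqref{k1}. For fixed $m$ the kernel $G_m$ is bounded. We let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{Decomposition of the modified error}
For $R\in\cR_m$ define
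\[
w_m(p,R)=\cS\big[G_m(\cdot,R)a(q_R)\big](p),\qquad w_m(p)=\sum_{R\in\cR_m}w_m(p,R)\one_R\in\cH.
\]
These random variables are $\sigma(W)$-measurable, have finite moments and do not depend on $n$.

\begin{proposition}\label{finite}
For every $r\ge2$, the three quantities
\[
\sup_n\tn{\wV^n-\textstyle\sum_Rw_m(\cdot,R)B^n(R)}_r,\qquad\tn{V-\sum_Rw_m(\cdot,R)B(R)}_r,\qquad\tn{w-w_m}_r
\]
tend to zero as $m\to\infty$.
\end{proposition}

\begin{proof}
Put
\[
F^{n,m}(p)=\int G_m(p,q)a_m(q)\xi^n(q)W(dq)=\sum_RG_m(p,R)a(q_R)B^n(R).
\]
By \eqref{bdg} and H\"older's inequality, $\tn{F^n-F^{n,m}}_r\le C\varepsilon_m(a,2r)$. The variable $B^n(R)$ is $\mathcal F_{t_R}$-measurable, and $G_m(\cdot,R)$ vanishes for $t<t_R$. So Lemma \ref{linear} gives $\cS F^{n,m}=\sum_Rw_m(\cdot,R)B^n(R)$, and the first quantity is at most $C\varepsilon_m(a,2r)$. The second is treated in the same way, with $B(dq)$ in place of $\xi^n(q)W(dq)$.

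For the third, $w-w_m$ is the image under $\cS$ of the $\cH$-valued field $G(p-\cdot)a-G_m(p,\cdot)a_m$. By Minkowski's inequality, the norm $\tn{\cdot}_r$ of this field is at most $\varepsilon_m(a,r)$. Lemma \ref{coarse} finishes the proof.
\end{proof}

\subsection{Asymptotic behavior of $\xi^n$ and $B^n$}
We identify a kernel $f\in L^2(\D^2)$ with a Hilbert--Schmidt operator on $\cH$, and we denote by $I_2(f)$ the double Wiener--It\^o integral of its symmetrization. For symmetric $f$ we have $E[I_2(f)^2]=2\|f\|_\HS^2$. If $f(p,q)=0$ for $s\ge t$, then $I_2(f)$ is the iterated integral of $f$. In particular $B^n(R)=I_2(\one_R\psi_n)$, where $\one_R$ acts by multiplication.

We use the following form of the theorems of Nualart and Peccati \cite{NuP} and Peccati and Tudor \cite{PT}; see \cite[Theorems 5.2.7 and 6.2.3]{NP}. Consider a sequence of vectors whose components are single or double Wiener integrals, and whose covariance matrices converge to $\Sigma$. Suppose that $\|f_n^2\|_\HS\to0$ for the symmetric kernel $f_n$ of each double integral. Then the vectors converge in law to $N(0,\Sigma)$.

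\begin{proposition}\label{clt}
For fixed $m$, the vector formed by the $\xi^n(\pi_np_l)$, $1\le l\le L$, and the $B^n(R)$, $R\in\cR_m$, converges stably to the vector formed by the $\kappa_1Z_l$ and the $\kappa_2B(R)$.
\end{proposition}

\begin{proof}
It suffices to prove convergence in law jointly with finitely many variables $W(\varphi)$, since the functions of such families are dense in $L^1(\sigma(W))$. By \eqref{k1} and Schur's test, the operator norm of $\psi_n$ is at most $Ch^{1/2}$, and its Hilbert--Schmidt norm is bounded. Therefore the symmetrization $f_n$ of $\one_R\psi_n$ satisfies $\|f_n^2\|_\HS\le\|f_n\|_{\rm op}\|f_n\|_\HS\to0$.

It remains to compute the covariances. Single and double integrals are orthogonal. By \eqref{k3} and the periodicity of $\kappa$, we have $E[\xi^n(\pi_np_l)^2]\to\kappa_1^2$. By \eqref{k1} and \eqref{k2}, the functions $\psi_n(\pi_np_l,\cdot)$ are bounded in $\cH$ and concentrate at $p_l$. They are thus asymptotically orthogonal to each other and to every fixed $\varphi\in\cH$. Finally, \eqref{k1}, \eqref{k3} and periodicity give
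\[
E[B^n(R)B^n(R')]=\int_{R\cap R'}\kappa(n^2t,nx)^2dp+o(1)\longrightarrow\kappa_2^2\,|R\cap R'|.\qedhere
\]
\end{proof}

\subsection{Conclusion}
Proposition \ref{clt} shows that, for each $m$, the finite-dimensional distributions of $\sum_Rw_m(\cdot,R)B^n(R)$ converge stably to those of $\kappa_2\sum_Rw_m(\cdot,R)B(R)$. This holds jointly with the convergence of $\sigma(u(p_l))\xi^n(\pi_np_l)$ to $\kappa_1\sigma(u(p_l))Z_l$. Letting $m\to\infty$ and using Propositions \ref{freeze}, \ref{modified} and \ref{finite}, we obtain (i) jointly with the convergence of the finite-dimensional distributions in (ii). Moreover, $V^n(0,\cdot)=0$, and Lemma \ref{bound}, \eqref{holder} and \eqref{bdg} give
\begin{equation}\label{tight}
\|V^n(p)-V^n(q)\|_r\le C\big(|t-s|^{1/4}+|x-y|^{1/2}\big).
\end{equation}
By Kolmogorov's criterion, $V^n$ is tight in $C(\D)$. This proves Theorem \ref{thm1}.

By \eqref{tight}, $Y^n(\pi_np)$ converges stably to $\kappa_1\sigma(u(p))Z_1+\kappa_2V(p)$, and the moments converge by Lemma \ref{bound}. Given $W$, the sum $\sum_Rw_m(p,R)B(R)$ has law $N(0,\|w_m(p)\|_\cH^2)$. By Proposition \ref{finite}, the conditional law of $V(p)$ is then $N(0,\|w(p)\|_\cH^2)$. Corollary \ref{cor1} follows.

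\section{Proof of Theorem \ref{thm2}}\label{proof2}
Let $K$ be the operator on $\cH$ with kernel $\frac12(G(p-q)+G(q-p))$, and let $K_R=\one_RK\one_R$. These operators are nonnegative (Lemma \ref{weyl}). For a symmetric Hilbert--Schmidt operator $f$, let $\cT_N(f)$ be the sum of the squares of its eigenvalues, omitting the $N$ largest in absolute value. Equivalently, $\cT_N(f)^{1/2}$ is the Hilbert--Schmidt distance from $f$ to the operators of rank at most $N$. For a subspace $\mathcal E\subset\cH$ we write $\cG(\mathcal E)=\sigma(W(\varphi),\varphi\in\mathcal E)$.

The first step replaces $\langle u,\nu\rangle$ by a quadratic form, at the price of a small proportion of the observations.

\begin{proposition}\label{reduce}
Let $\varepsilon\in(0,1)$. There exist $m$, a finite-dimensional subspace $\mathcal E_0\subset\cH$, and $\cG(\mathcal E_0)$-measurable random variables $\zeta_R$, $R\in\cR_m$, taking finitely many values, with the following properties.
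\begin{itemize}
\item[(i)] The function $\zeta=\sum_R\zeta_R\one_R$ satisfies $E\|\zeta-w_\nu\|_\cH^2\le\varepsilon^2$.
\item[(ii)] Let $Q=\sum_R\zeta_RI_2(K_R)$. For all large $N$ there is a function $F_N$ of at most $\varepsilon N$ variables $W(\varphi)$, with deterministic $\varphi$, such that
\[
\|\langle u,\nu\rangle-F_N-Q\|_2\le\varepsilon N^{-1/6}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Fix a scheme \eqref{scheme} and let $\delta>0$. By Propositions \ref{freeze}, \ref{modified} and \ref{finite} and by \eqref{holder}, we can choose $m$ so that $E\|\int w_m(p)\nu(dp)-w_\nu\|_\cH^2\le\delta^2$ and, for all large $n$,
\[
\Big\|\langle Y^n,\nu\rangle-\sum_R\sigma(u(q_R))\int_R\xi^nd\nu-\sum_R\langle w_m(\cdot,R),\nu\rangle B^n(R)\Big\|_2\le\delta.
\]
With $m$ fixed, we approximate $\sigma(u(q_R))$ and $\langle w_m(\cdot,R),\nu\rangle$ in $L^4$ by variables $\zeta_R'$ and $\zeta_R$ that take finitely many values and are $\cG(\mathcal E_0)$-measurable, for some finite-dimensional $\mathcal E_0$. Recall that $\xi^n$ and $B^n(R)$ are bounded in $L^4$. Also, $B^n(R)-I_2(\one_R\psi_n\one_R)\to0$ in $L^2$ by \eqref{k4}. We can therefore arrange that $E\|\zeta-w_\nu\|_\cH^2\le4\delta^2$ and, for all large $n$,
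\[
\Big\|\langle Y^n,\nu\rangle-\sum_R\zeta'_R\int_R\xi^nd\nu-\sum_R\zeta_RI_2(\one_R\psi_n\one_R)\Big\|_2\le3\delta.
\]
Now $u=u^n-h^{1/2}Y^n$ and $h^{1/2}I_2(\one_R\psi_n\one_R)=I_2(\one_RG^n\one_R)-I_2(K_R)$. Hence $\|\langle u,\nu\rangle-F-Q\|_2\le3\delta h^{1/2}$, where
\[
F=\langle u^n,\nu\rangle-h^{1/2}\sum_R\zeta_R'\int_R\xi^nd\nu-\sum_R\zeta_RI_2(\one_RG^n\one_R).
\]
The variable $F$ is a function of the $W(C_{j,i}\cap R)$, of the $m^2$ Wiener integrals $\int_R\xi^nd\nu$, and of the Wiener integrals of a basis of $\mathcal E_0$. At most $(T/\tau+1+m)(n+m)$ of the sets $C_{j,i}\cap R$ are nonempty. So, for large $n$, $F$ depends on at most $C_0n^3$ Wiener integrals, where $C_0=2T/\lambda$ does not depend on $\delta$.

Take $n=\lfloor(\varepsilon N/C_0)^{1/3}\rfloor$. Then $3\delta h^{1/2}\le6\delta(C_0/\varepsilon)^{1/6}N^{-1/6}$ for large $N$. It suffices to choose $\delta$ at the outset so that $6\delta(C_0/\varepsilon)^{1/6}\le\varepsilon$ and $2\delta\le\varepsilon$.
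\end{proof}

\begin{proposition}\label{quadratic}
Formulas \eqref{non} and \eqref{ad} hold with $Q$ and $\zeta$ in place of $\langle u,\nu\rangle$ and $w_\nu$.
\end{proposition}

\begin{proof}
Let $f=\sum_R\zeta_RK_R$. Let $\mathcal E\supset\mathcal E_0$ be a finite-dimensional subspace with orthonormal basis $(v_i)$ and orthogonal projection $\Pi$, and put $\Pi^\perp=1-\Pi$. Then
\begin{equation}\label{split}
Q=\sum_R\zeta_R\Big[I_2(\Pi K_R\Pi)+2\sum_iW(v_i)W(\Pi^\perp K_Rv_i)+I_2(\Pi^\perp K_R\Pi^\perp)\Big].
\end{equation}
The first of the three terms is $\cG(\mathcal E)$-measurable. Given $\cG(\mathcal E)$, the other two are centered and orthogonal, and the last one has variance $2\|\Pi^\perp f\Pi^\perp\|_\HS^2$.

\medskip\noindent
{\it Proof of \eqref{non}:} Let $\mathcal E_1=\mathcal E_0+\sum_RK_R\mathcal E_0$ and $d_1=\dim\mathcal E_1$. If $\mathcal E\supset\mathcal E_1$, the symmetric operators $K_R-\Pi K_R\Pi$ vanish on $\mathcal E_0$. Their double integrals are then independent of $\zeta$, and \eqref{split} gives
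\begin{equation}\label{condvar}
E\big[(Q-E[Q|\cG(\mathcal E)])^2\big]=2E\|f-\Pi f\Pi\|_\HS^2.
\end{equation}
Put $\bar f=\sum_R\|\zeta_R\|_2K_R$. Since $K_RK_{R'}=0$ for $R\ne R'$, we have $E[f^2]=\bar f^2$. Therefore
\[
E\|f-\Pi f\Pi\|_\HS^2\ge E\|\Pi^\perp f\|_\HS^2=\|\Pi^\perp\bar f\|_\HS^2\ge\cT_{\dim\mathcal E}(\bar f).
\]
Adding $\mathcal E_1$ to the span of any $N$ given functions, we obtain $e_N(Q)^2\ge2\cT_{N+d_1}(\bar f)$.

Conversely, choose an orthonormal basis of $\cH$ made of common eigenvectors of the $K_R$. Both $f$ and $\bar f$ are diagonal in this basis. Let $\Pi'$ be the projection on the span of the $N$ basis vectors with the largest eigenvalues for $\bar f$, and let $\mathcal E$ be the sum of this span and $\mathcal E_1$. Then
\[
E\|f-\Pi f\Pi\|_\HS^2\le E\|f-\Pi'f\Pi'\|_\HS^2=\cT_N(\bar f).
\]
By \eqref{condvar}, $e_{N+d_1}(Q)^2\le2\cT_N(\bar f)$. Lemma \ref{weyl} now gives \eqref{non}.

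\medskip\noindent
{\it Proof of \eqref{ad}:} Since $K_R\ge0$, the positive and negative parts of $f$ are $f^\pm=\sum_R\zeta_R^\pm K_R$. Put $d_0=\dim\mathcal E_0$ and $\Theta_N=\cT_N(f^+)+\cT_N(f^-)$. We claim that
\begin{equation}\label{adbounds}
e_N^{\rm ad}(Q)^2\ge2E[\Theta_{N+d_0}],\qquad e^{\rm ad}_{N+d_0+1}(Q)^2\le2E[\Theta_N].
\end{equation}
As $\zeta$ takes finitely many values, \eqref{ad} follows from \eqref{adbounds} and Lemma \ref{weyl}.

For the lower bound we condition on the observations, as is usual for Gaussian measures (see \cite{TWW}). Consider an adaptive method with output $F$. Up to a null set, $\Omega$ is partitioned into countably many events $\Omega_\chi=\{\varphi_1=\chi_1,\dots,\varphi_N=\chi_N\}$, with deterministic $\chi_i$. Let $\mathcal E=\mathcal E_0+{\rm span}(\chi_1,\dots,\chi_N)$. By induction on $i$, the event $\Omega_\chi$ and the variable $F\one_{\Omega_\chi}$ are $\cG(\mathcal E)$-measurable. So \eqref{split} implies
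\[
E[(Q-F)^2\one_{\Omega_\chi}]\ge2E\big[\|\Pi^\perp f\Pi^\perp\|_\HS^2\one_{\Omega_\chi}\big].
\]
By the min-max principle, the $i$th largest positive eigenvalue of $\Pi^\perp f\Pi^\perp$ is at least the $(i+N+d_0)$th largest eigenvalue of $f^+$. The same holds for $-f$ and $f^-$. Hence $\|\Pi^\perp f\Pi^\perp\|_\HS^2\ge\Theta_{N+d_0}$, and we sum over $\chi$.

For the upper bound, we first observe a basis of $\mathcal E_0$. This determines $f$, which has finitely many possible values. Each of $f^\pm$ is either zero or of infinite rank, by Lemma \ref{weyl}. Let $\mu_1^\pm\ge\mu_2^\pm\ge\cdots$ be their positive eigenvalues and $v_i^\pm$ the corresponding orthonormal eigenvectors. We next observe $W(\chi_i)$ for
\[
\chi_i=\sqrt{\mu_i^+}\,v_i^+-\sqrt{\mu_i^-}\,v_i^-,\qquad1\le i\le N,
\]
where a term is omitted if the corresponding part of $f$ is zero. When both terms are present, the plane spanned by $v_i^\pm$ is invariant under $f$. The orthogonal complement of $\chi_i$ in this plane is spanned by $v=(\mu_i^-)^{1/2}v_i^++(\mu_i^+)^{1/2}v_i^-$, and $\langle v,fv\rangle_\cH=0$. Thus, in all cases, the compression of $f$ to $\{\chi_1,\dots,\chi_N\}^\perp$ has squared Hilbert--Schmidt norm $\Theta_N$. With $\mathcal E=\mathcal E_0+{\rm span}(\chi_1,\dots,\chi_N)$, it follows that $\|\Pi^\perp f\Pi^\perp\|_\HS^2\le\Theta_N$.

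At this stage the first term of \eqref{split} is known, and so is the vector $\varphi=\sum_iW(v_i)\Pi^\perp fv_i$. Our last observation is $W(\varphi')$, where $\varphi'$ is the first element of a fixed dense sequence in $\mathcal E^\perp$ such that $\|\varphi-\varphi'\|_\cH\le\delta$. The output is the first term of \eqref{split} plus $2W(\varphi')$. Given $\cG(\mathcal E)$, its mean square error is at most $4\delta^2+2\Theta_N$. Since $\delta$ is arbitrary, \eqref{adbounds} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $e$ stand for either kind of minimal error, and put $N'=N+\lfloor\varepsilon N\rfloor$. We may add to any method the observations on which $F_N$ depends. So Proposition \ref{reduce} gives, for large $N$,
\[
e_{N'}(Q)\le e_N(\langle u,\nu\rangle)+\varepsilon N^{-1/6},\qquad e_{N'}(\langle u,\nu\rangle)\le e_N(Q)+\varepsilon N^{-1/6}.
\]
Let $\Gamma(w_\nu)$ be the square root of the right-hand side of \eqref{non} or \eqref{ad}. By Proposition \ref{quadratic} and the monotonicity of $e_N$, all limit points of $N^{1/6}e_N(\langle u,\nu\rangle)$ lie between
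\[
(1+\varepsilon)^{-1/6}\Gamma(\zeta)-\varepsilon\qquad\text{and}\qquad(1+\varepsilon)^{1/6}(\Gamma(\zeta)+\varepsilon).
\]
By the inequalities of Minkowski and H\"older, $\Gamma$ is Lipschitz on $L^2(\Omega;\cH)$. Hence $|\Gamma(\zeta)-\Gamma(w_\nu)|\le C\varepsilon$, and we let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Here $\nu=\delta_{(t,x)}$ or $\nu=\delta_t\otimes\phi(y)dy$, and we have to show that $w_\nu$ is not zero in $L^2(\Omega;\cH)$. We may assume that $T=t$. Let $\one_\delta$ be the indicator of $(t-\delta,t]\times\T$. The field $p\mapsto\one_\delta w(p)$ is the image under $\cS$ of $p\mapsto\one_\delta G(p-\cdot)a$. By Lemma \ref{linear}, it vanishes before time $t-\delta$ and its norm $\tn{\cdot}_2$ is at most $C\delta^{1/4}$.

Put $\gamma(q)=\int G(p-q)\nu(dp)$ and $\gamma_\delta=\|\one_\delta\gamma\|_\cH>0$. By \eqref{w} and the stochastic Fubini theorem,
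\[
\one_\delta w_\nu=\one_\delta\gamma a+\int\gamma(q)\,[\one_\delta w(q)]\,\Lambda(dq).
\]
By \eqref{bdg}, the last term has norm at most $C\gamma_\delta\delta^{1/4}$ in $L^2(\Omega;\cH)$. As $\delta\to0$, the probability measures $\gamma_\delta^{-2}\one_\delta\gamma^2dq$ converge weakly, to $\delta_{(t,x)}$ in the first case and to a multiple of $\delta_t\otimes\phi^2dy$ in the second. The function $E[a(\cdot)^2]$ is continuous, and it is positive at $(t,x)$. Therefore $\one_\delta\gamma a$ has norm at least $c\gamma_\delta$, and $\one_\delta w_\nu\ne0$ for small $\delta$.
\end{proof}

\section{Appendix}
The first lemma is a local limit theorem. The shift of contour in its proof is classical in the theory of difference schemes; see \cite{Th}.

\begin{lemma}\label{llt}
We have $|\psi(p,q)|\le C\Phi(t-s,x-y)$ for all $p,q\in\R^2$, where
\[
\Phi(v,z)=\one_{\{0<v\le1\}}v^{-1/2}e^{-c|z|/\sqrt v}+\one_{\{v>0\}}(1+v)^{-1}e^{-c|z|/\sqrt{1+v}}.
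\]
Moreover,
\begin{equation}\label{initial}
\sup_{p\in\D}|u_0^n(p)-(G_tu_0)(x)|\le Ch.
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for $j\ge1$ and $i\in\Z$,
\begin{equation}\label{local}
|k_j(i)-g(j\lambda,i)|+|k^0_j(i)-g(j\lambda,i)|\le Cj^{-3/2}e^{-c|i|/\sqrt j}.
\end{equation}
The functions $\beta$ and $\rho$ are $2\pi$-periodic and analytic in a strip around $\R$. Near zero, $\beta(z)=1+O(z^2)$ and $\rho(z)=\exp(-\lambda z^2+O(z^4))$. The stability condition gives $|\rho|<1$ on $[-\pi,\pi]\setminus\{0\}$. By Poisson's formula, the numbers $g(j\lambda,i)$ are the Fourier coefficients of $\gamma_j(z)=\sum_le^{-j\lambda(z+2\pi l)^2}$.

Let $z=z_1+\mathrm{i}z_2$ with $|z_1|\le\pi$ and $|z_2|\le c_1j^{-1/2}$. Fix a small $\delta>0$, and then a small $c_1\le\delta$. If $|z_1|\le\delta$, then
\[
|\beta\rho^{j-1}-e^{-j\lambda z^2}|\le C(|z|^2+j|z|^4)e^{-j\lambda z_1^2/2}\le Cj^{-1}e^{-cjz_1^2},
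\]
and the terms of $\gamma_j$ with $l\ne0$ add up to $O(e^{-cj})$. If $|z_1|\ge\delta$, both $\beta\rho^{j-1}$ and $\gamma_j$ are $O(e^{-cj})$. So $|\beta\rho^{j-1}-\gamma_j|\le Cj^{-1}e^{-cjz_1^2}$ in the whole region, and the same holds for $\rho^j$. Moving the contour to $z_2=c_1j^{-1/2}{\rm sgn}(i)$ gives \eqref{local}.

Now let $j=\lfloor t/\lambda\rfloor-\lfloor s/\lambda\rfloor$ and $i=\lfloor x\rfloor-\lfloor y\rfloor$, so that $|t-s-j\lambda|<\lambda$ and $|x-y-i|<1$. If $j\ge2$, the mean value theorem gives $|g(j\lambda,i)-g(p-q)|\le Cj^{-1}e^{-c|i|/\sqrt j}$, and the bound on $\psi$ follows from \eqref{local}. If $j\le1$, then $t-s<2\lambda$, and we bound the two terms of $\psi$ separately.

To prove \eqref{initial}, note that $G_tu_0$ varies by $O(h)$ on each cell. So we may take $p=(j\tau,ih)$, and the case $j=0$ is trivial. Put $\eta(z)=u_0((i-z)h)-u_0(ih)$, so that $|\eta'|\le Ch$ and $|\eta(z)|\le Ch|z|$. Since $\sum_lk_j^0(l)=1$,
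\[
u_0^n(p)-(G_tu_0)(x)=\sum_lk_j^0(l)\eta(l)-\int_\R g(j\lambda,z)\eta(z)dz.
\]
By \eqref{local}, replacing $k^0_j(l)$ by $g(j\lambda,l)$ costs $O(h)$. The resulting Riemann sum differs from the integral by at most $\int_\R|\partial_z(g(j\lambda,z)\eta(z))|dz\le Ch$.
\end{proof}

\begin{lemma}\label{kernel}
For all $n\ge1$, $p\in\D$ and $\delta>0$,
\begin{gather}
\int\psi_n(p,q)^2dq\le C,\qquad\int\big(|\psi_n(p,q)|+|\psi_n(q,p)|\big)dq\le Ch^{1/2},\label{k1}\\
\int\psi_n(p,q)^2\one_{\{t-s>\delta\text{ or }|x-y|>\sqrt\delta\}}dq\le Ch\delta^{-1/2}.\label{k2}
\end{gather}
For every $t_0>0$ and every rectangle $R\subset\D$, as $n\to\infty$,
\begin{gather}
\sup_{p\in\D,\ t\ge t_0}\Big|\int\psi_n(p,q)^2dq-\kappa(n^2t,nx)^2\Big|\to0,\label{k3}\\
\int_R\int_{\D\setminus R}\psi_n(p,q)^2dq\,dp\to0.\label{k4}
\end{gather}
\end{lemma}

\begin{proof}
Choose representatives with $|x-y|\le\frac12$, and put $v=n^2(t-s)$ and $z=n(x-y)$. Then $v\le Tn^2$ and $|z-ln|\ge|z|+(|l|-1)n$ for $l\ne0$. It follows that $\sum_l\Phi(v,z-ln)\le C\Phi(v,z)$. By \eqref{scaling} and Lemma \ref{llt},
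\[
|\psi_n(p,q)|\le Cn^{3/2}\Phi(v,z),\qquad dq=n^{-3}dvdz.
\]
Direct integration shows that $\Phi\in L^2(\R^2)$ and $\int_0^{Tn^2}\int_\R\Phi\,dzdv\le Cn$. It also shows that the integral of $\Phi^2$ over $\{v>M^2\text{ or }|z|>M\}$ is at most $C/M$. This gives \eqref{k1} and, with $M=n\sqrt\delta$, \eqref{k2}.

For fixed $(v,z)$, the sum $\sum_{l\ne0}\Phi(v,z-ln)$ tends to zero. When $t\ge t_0$, the domain of integration contains $(0,n^2t_0)\times(-\frac n2,\frac n2)$. So \eqref{k3} follows by dominated convergence. Finally, by \eqref{k2}, the inner integral in \eqref{k4} tends to zero for each $p$ in the interior of $R$, and it is bounded by \eqref{k1}.
\end{proof}

The last lemma is a Weyl law of the kind studied by Birman and Solomyak \cite{BS}. We give a direct proof for our operator.

\begin{lemma}\label{weyl}
The operator $K$ is nonnegative. For every $m$ and all real numbers $c_R$, $R\in\cR_m$,
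\[
\lim_{N\to\infty}N^{1/3}\,\cT_N\Big(\sum_Rc_RK_R\Big)=\frac{c_*}2\Big(\sum_R|c_R|^{3/2}|R|\Big)^{4/3}.
\]
\end{lemma}

\begin{proof}
On the Fourier mode $e^{2\pi\mathrm{i}lx}$, the operator $K$ acts on $L^2(0,T)$ with kernel $\frac12e^{-\mu|t-s|}$, where $\mu=4\pi^2l^2$. For $l=0$ this is nonnegative and has rank one. For $l\ne0$ it is $\mu(\mu^2-\partial_t^2)^{-1}$, with the boundary conditions $\varphi'(0)=\mu\varphi(0)$ and $\varphi'(T)=-\mu\varphi(T)$. Comparison with the Neumann and Dirichlet conditions shows that its eigenvalues are $\mu/(\mu^2+\omega_i^2)$, with $(i-1)\pi/T\le\omega_i\le i\pi/T$. Thus $K\ge0$. As $\varepsilon\to0$, the number of eigenvalues of $K$ larger than $\varepsilon$ is
\[
\sum_{l:\,\mu<1/\varepsilon}\Big[\frac T\pi\Big(\frac\mu\varepsilon-\mu^2\Big)^{1/2}+O(1)\Big]\sim\frac{T\varepsilon^{-3/2}}{2\pi^2}\int_{-1}^1|z|\sqrt{1-z^2}\,dz=\frac{T\varepsilon^{-3/2}}{3\pi^2}.
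\]
The $i$th eigenvalue is therefore equivalent to $(T/(3\pi^2i))^{2/3}$, and $\cT_N(K)\sim\frac{c_*}2T^{4/3}N^{-1/3}$.

Next, $K-\sum_RK_R$ is the symmetrization of
\[
\sum_R\one_RG^n\one_{R^c}-h^{1/2}\sum_R\one_R\psi_n\one_{R^c}.
\]
The first sum has rank at most $Cm^2n^3$. The second term has Hilbert--Schmidt norm $o(n^{-1/2})$ by \eqref{k4}. Hence $\cT_N(K-\sum_RK_R)=o(N^{-1/3})$. We apply the inequality
\[
\cT_{N+N'}(f+f')^{1/2}\le\cT_N(f)^{1/2}+\cT_{N'}(f')^{1/2}
\]
in both directions with $N'=\lfloor\delta N\rfloor$, and let $\delta\to0$. This gives $\cT_N(\sum_RK_R)\sim\cT_N(K)$.

The $m^2$ operators $K_R$ act on orthogonal subspaces and are translates of one another. So $\cT_{m^2N}(\sum_RK_R)=m^2\cT_N(K_R)$, and consequently $\cT_N(K_R)\sim\frac{c_*}2|R|^{4/3}N^{-1/3}$. Finally,
\[
\cT_N\Big(\sum_Rc_RK_R\Big)=\min\Big\{\sum_Rc_R^2\,\cT_{N_R}(K_R):\ \sum_RN_R\le N\Big\}.
\]
The minimum tends to zero, so the minimizing $N_R$ tend to infinity whenever $c_R\ne0$. By H\"older's inequality,
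\[
\sum_Rc_R^2|R|^{4/3}N_R^{-1/3}\ge\Big(\sum_R|c_R|^{3/2}|R|\Big)^{4/3}N^{-1/3},
\]
with asymptotic equality when $N_R$ is proportional to $|c_R|^{3/2}$, up to rounding. This completes the proof.
\end{proof}

\end{document}
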